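# Abel–Jacobi images of Prym varieties of very general covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute, modulo torsion and algebraic equivalence, the Abel–Jacobi image of codimension two cycles and of 1-cycles on the Prym variety of a very general cover of curves. The monodromy group, the base curve and the ramification are arbitrary, subject to a Brill–Noether condition. The rank equals the number of cubic invariants of the monodromy representation. The condition holds for every group when the base has large genus, for all abelian covers of curves of genus at least 5, and for $d$-gonal curves of genus at least $4(d-1)$. We also give generators in a range of higher codimensions.

## 1 Introduction

Griffiths used the Abel–Jacobi map to show that a homologically trivial cycle need not be algebraically trivial. This raises the problem of finding the whole image of that map on a very general member of a family. Green [Gr] and Voisin [Vo1] showed that the image is torsion for hypersurfaces of large degree. For abelian threefolds it is large: Ceresa [Ce] found a non-trivial class, and Nori [No1] produced infinitely many independent ones. For very general abelian varieties of dimension at least 4, Nori showed that the image comes from algebraically trivial cycles, up to torsion (see [Ha, §14] and [Fa]).

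Less is known for special families of abelian varieties. Hain [Ha] classified normal functions over moduli spaces of curves with level structure, using the mapping class group. A cycle on a very general fibre, however, spreads out only over a ramified cover of the moduli space. Keast and Kerr [KK] treat such covers when the base is locally symmetric, using Kostant's theorem. Their families include the Prym varieties of étale cyclic triple covers in genus 4. Moduli spaces of covers of curves are rarely locally symmetric, and to our knowledge the problem was open for them, already for trigonal Jacobians of large genus. We solve it here in codimension two and in dimension one.

Let $\pi:X\to C$ be a Galois cover of smooth connected complex projective curves, with group $G\neq1$. Let $g$ be the genus of $C$. Assume that $\pi$ is unramified outside a set $\Sigma$ of $b\ge1$ points, with $2g-2+b>0$. Points of $\Sigma$ may be unramified, so étale covers are included. We fix the topological type. *Very general* means that $(C,\Sigma)$ avoids countably many proper analytic subsets of Teichmüller space. In particular, it lies on no proper subvariety of $\mathcal M_{g,b}$ defined over $\overline{\mathbb Q}$. Chow groups and intermediate Jacobians are tensored with $\mathbb Q$. Put
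$$\epsilon=1-\frac1{|G|}\sum_{h\in G}h,\qquad H=\epsilon H^1(X,\mathbb Q),\qquad \mathcal T=\epsilon\,\pi_*\mathcal O_X .$$

**Definition 1.** For $p\geq0$, let
$$Z_p=\{(e_1,\dots,e_p)\in C^p: H^0(C,\mathcal T(e_1+\dots+e_p))\ne0\}.$$
The cover satisfies $(N_t)$ if $\operatorname{codim}Z_p>t-p$ for all $p\le t$. The empty set has infinite codimension.

Clearly $(N_t)$ implies $(N_{t-1})$. Let $\epsilon_n$ be the projector on $X^n$ that acts by $\epsilon$ on each factor. Then $\epsilon_nH^*(X^n)=H^{\otimes n}$, so for odd $n$ all cycles in the image of $\epsilon_n$ are homologically trivial. Consider the curves
$$\Gamma_h=\{(x,hx)\}\subset X^2,\qquad \Delta_{\mathbf h}=\{(h_1x,h_2x,h_3x)\}\subset X^3,$$
where $h\in G$ and $\mathbf h\in G^3/G$. The cycles $\epsilon_3\Delta_{\mathbf h}$ are analogues of the modified diagonal of Gross and Schoen [GS].

**Theorem 1.** *Let $n=2q-1\ge3$, and let $X\to C$ be a very general cover satisfying $(N_{2q})$. The Abel–Jacobi image of $\epsilon_n\mathrm{CH}^q(X^n)$ is spanned by the images of the cycles*
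$$\epsilon_n(\Gamma_{h_1}\times\dots\times\Gamma_{h_{q-1}}\times z),\qquad \epsilon_n(\Gamma_{h_1}\times\dots\times\Gamma_{h_{q-2}}\times\Delta_{\mathbf h}),\tag{1}$$
*and of those obtained by permuting the factors of $X^n$. Here $z$ runs over the points of $X$.*

Now let $Y=X/K\to C$ be an intermediate cover of degree at least 2, and let $P$ be its Prym variety. Every cover of curves arises in this way from its Galois closure. Let $\Lambda$ be the representation of $G$ on the $\mathbb Q$-valued functions with sum zero on a general fibre of $Y\to C$. The *reduced* Abel–Jacobi map is the map induced on the Griffiths group after dividing the intermediate Jacobian by the image of the algebraically trivial cycles.

**Theorem 2.** *Let $X\to C$ be very general and satisfy $(N_4)$. The images of $\mathrm{Griff}^2(P)$ and $\mathrm{Griff}_1(P)$ under the reduced Abel–Jacobi map both have dimension*
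$$\dim(\operatorname{Sym}^3\Lambda)^G.$$
*If $(N_{2q})$ holds with $q\geq2$, the Abel–Jacobi image of $\mathrm{CH}^q_{\rm hom}(P)$ is spanned by products of $q-2$ divisor classes with elements of the image of $\mathrm{CH}^2_{\rm hom}(P)$.*

We verify the condition in Section 4 and obtain the following cases.

| Cover | $(N_4)$ holds when | Dimension in Theorem 2 |
|---|---|---|
| any group $G$ | $g\ge8\lvert G\rvert$ | $\dim(\operatorname{Sym}^3\Lambda)^G$ |
| $Y=X$, with $G$ abelian | $g\ge5$ | number of unordered triples of non-trivial characters with product 1 |
| $Y=X$, with $G=\mathbb Z/\ell$ and $\ell\ge5$ prime | $g\ge5$ | $(\ell^2-1)/6$ |
| $Y\to\mathbb P^1$ simply branched, of degree $d\ge3$ | $g(Y)\ge4(d-1)$ | 1, spanned by the Ceresa cycle for 1-cycles |

The bound $g\ge5$ for abelian covers is sharp. For an étale double cover in genus 4 the formula would give zero. But $P$ is then a very general abelian threefold, and it carries Ceresa's class.

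The strategy follows Nori's connectivity theorem [No2]: we show that a Hodge class vanishes on an open set by a vanishing theorem for coherent cohomology. Our open set is a configuration space, and we use logarithmic forms in the sense of K. Saito [Sa]. The vanishing comes from pushing a sheaf on $C^n\times C^p$ to each of the two factors. This device is used for syzygies by Voisin [Vo2] and by Ein and Lazarsfeld [EL].

Section 2 fixes notation and proves the vanishing theorem. Section 3 proves Theorems 1 and 2. Section 4 studies the condition $(N_t)$, and Section 5 describes what remains open.

## 2 Preliminaries

### 2.1 Families of covers

In this paper a *family* is a family of $G$-covers $\mathcal X\to\mathcal C\to B$ of the fixed type with the following properties.

- The base $B$ is smooth, connected and affine.
- The classifying map from $B$ to the stack $\mathcal M_{g,b}$ is smooth.
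- The preimage of $\Sigma$ in $\mathcal X$ is, as a set, a union of disjoint sections. We call them the marked sections.

A family satisfies $(N_t)$ if all its fibres do. This is an open condition on $B$.

Powers $\mathcal X^n$ and $\mathcal C^n$ are taken over $B$. Let $D\subset\mathcal X^n$ be the union of the divisors $x_j=hx_i$, for $i\neq j$ and $h\in G$, and $x_i=\sigma$, for $\sigma$ a marked section. Each component $D_\alpha$ of $D$ is isomorphic to $\mathcal X^{n-1}$. Put $\mathcal X^n_\circ=\mathcal X^n\setminus D$. This variety is affine, since $\Sigma\ne\emptyset$, and it is smooth over $\mathcal M_{g,b+n}$. Hence it is the base of a family with $n$ more marked points.

Let $\mathbb H$ be the local system with fibre $H$. The Leray spectral sequence gives
$$\epsilon_nH^t(\mathcal X^n,\mathbb Q)=H^{t-n}(B,\mathbb H^{\otimes n}).\tag{2}$$

A cycle on a power of a very general $X$ is defined over a finitely generated field. It therefore extends to a cycle over a family having $X$ as a fibre. If $X$ satisfies $(N_t)$, we may assume that the family does too.

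### 2.2 Hodge classes

For a smooth quasi-projective variety $W$, put
$$\mathrm{Hg}^q(W)=W_{2q}H^{2q}(W,\mathbb Q)\cap F^qH^{2q}(W,\mathbb C).$$
We use three standard consequences of mixed Hodge theory [De].

**(H1)** Every class in $\mathrm{Hg}^q(W)$ is the restriction of a Hodge class on a smooth projective compactification. So it comes from the algebraic hypercohomology $\mathbb H^{2q}(W,\Omega^{\ge q})$. For $q=1$ it is the class of a $\mathbb Q$-divisor.

**(H2)** Let $i_\alpha:W_\alpha\to W$ be smooth closed divisors. If $u\in\mathrm{Hg}^q(W)$ vanishes on $W\setminus\bigcup W_\alpha$, then $u=\sum i_{\alpha*}u_\alpha$ with $u_\alpha\in\mathrm{Hg}^{q-1}(W_\alpha)$. This follows from [De, III, 8.2.8] on a compactification and the semisimplicity of polarizable Hodge structures.

**(H3)** If a cycle has class zero in $H^{2q}(W,\mathbb Q)$, then it has class zero in $\mathbb H^{2q}(W,\Omega^{\ge q})$. Indeed, the latter class comes from the logarithmic complex of a compactification, whose Hodge spectral sequence degenerates.

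### 2.3 The Gauss–Manin connection along Schiffer variations

Write $H_{\mathbb C}=V\oplus U$, with $V=\epsilon H^0(K_X)$ and $U=H^1(\mathcal T)$. For $x\in C\setminus\Sigma$, the Schiffer variation at $x$ is the Kodaira–Spencer class of a tangent vector to $B$. Choose a local coordinate at $x$. Along this vector, the graded Gauss–Manin connection is, up to a non-zero constant,
$$t_x:V\xrightarrow{\ \mathrm{ev}_x\ }\mathcal T_x\xrightarrow{\ \delta_x\ }U .$$
Here $\delta_x$ is the coboundary of $0\to\mathcal T\to\mathcal T(x)\to\mathcal T_x\to0$, and $\mathrm{ev}_x$ is its Serre dual.

If the points $x_i$ are distinct and $H^0(\mathcal T(x_1+\dots+x_a))=0$, then $\bigoplus\delta_{x_i}$ is injective and $\bigoplus\mathrm{ev}_{x_i}$ is surjective. In particular, under $(N_1)$ every non-trivial irreducible representation of $G$ occurs in $H_{\mathbb C}$.

**Lemma 1.** *If $n$ is odd and the family satisfies $(N_n)$, then $H^0(B,\mathbb H^{\otimes n})=0$.*

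*Proof.* Suppose not. By the theorem of the fixed part there is a non-zero flat tensor $\psi$ of Hodge type $(a,n-a)$ with $a>n-a$. It is killed by every $t_x$.

Choose a non-zero summand of $\psi$ with its $a$ factors from $V$ in fixed positions. For general $x_1,\dots,x_a$, this summand stays non-zero after applying $\mathrm{ev}_{x_1},\dots,\mathrm{ev}_{x_a}$ to those factors. By $(N_n)$ we can write $V=\bigoplus_{i=0}^aV_i$ and $U=\bigoplus_{i=0}^aU_i$, in such a way that, for $i\ge1$, the map $\mathrm{ev}_{x_i}$ kills $V_j$ for $j\ne i$ and $t_{x_i}$ maps $V_i$ isomorphically onto $U_i$.

The $t_{x_i}$ are then the lowering operators of commuting copies of $\mathfrak{sl}_2$. So all weights of $\psi$ are non-positive for each copy. But $\psi$ has a non-zero component with one factor in each of $V_1,\dots,V_a$. That component must also have a factor in each of $U_1,\dots,U_a$. Hence $n-a\ge a$, a contradiction. ∎

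**Lemma 2.** *Let $n=2q-1$, and assume $(N_n)$. If a cycle in $\epsilon_n\mathrm{CH}^q(\mathcal X^n)$ has class zero in $H^{2q}(\mathcal X^n,\mathbb Q)$, then its Abel–Jacobi invariant vanishes on every fibre.*

*Proof.* The Deligne–Beilinson class of the cycle [EV] lies in a quotient of $\epsilon_nH^{2q-1}(\mathcal X^n,\mathbb C)$. This group is zero by (2) and Lemma 1. The restriction of that class to a fibre is the Abel–Jacobi invariant. ∎

### 2.4 Logarithmic forms

Let $\Omega^p(\log D)$ be the sheaf of $p$-forms on $\mathcal X^n$ that are regular off $D$ and have at most a logarithmic pole at the general point of each $D_\alpha$. These sheaves form a $G^n$-equivariant complex, and there are natural maps
$$\mathbb H^t(\mathcal X^n,\Omega^{\ge q})\longrightarrow\mathbb H^t(\mathcal X^n,\Omega^{\ge q}(\log D))\longrightarrow H^t(\mathcal X^n_\circ,\mathbb C).\tag{3}$$
The divisor $D$ need not have normal crossings. We use only the maps (3), and no comparison theorem.

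**Proposition 1.** *If the family satisfies $(N_t)$ and $t<q+n$, then*
$$\epsilon_n\mathbb H^t(\mathcal X^n,\Omega^{\ge q}(\log D))=0.$$

*Proof.* We first describe the sheaves, and then compute their cohomology on a fibre.

Let $\mathcal P$ be the vector bundle on $\mathcal C^n$ whose fibre at $(x_1,\dots,x_n)$ is
$$H^0\big(C,K_C^2(\Sigma+x_1+\dots+x_n)\big).$$
The corresponding $H^1$ vanishes. Over the configuration space, $\mathcal P$ is the pull-back of the cotangent bundle of $\mathcal M_{g,b+n}$. So its sections are rational 1-forms on $\mathcal C^n$. Let $\mathcal E$ be the sheaf of 1-forms generated by $\mathcal P$ and $\Omega^1_B$. It is the push-out of these two bundles along the cotangent bundle of $\mathcal M_{g,b}$. Hence it is locally free, and there is an exact sequence
$$0\to\mathcal P\to\mathcal E\to\Omega^1_{B/\mathcal M_{g,b}}\otimes\mathcal O_{\mathcal C^n}\to0.\tag{4}$$

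Choose a local fibre coordinate $z$ near each $x_i$, vanishing on $\Sigma$ if the chart meets $\Sigma$. Lift a vector field on $B$ so that it keeps these coordinates fixed. Its Kodaira–Spencer class has a cocycle supported away from the $x_i$, so it pairs regularly with $\mathcal P$. Thus, modulo $\Omega^1_B$ and up to a constant, a quadratic differential $\varphi$ gives the form $\sum_i\operatorname{Res}_{x_i}(\varphi\,\partial_z)\,dx_i$.

At a general point of the diagonal $x_1=x_2$, the polar parts
$$\frac{dz^2}{z-x_1},\qquad\frac{dz^2}{(z-x_1)(z-x_2)}$$
give $dx_1$ and $d\log(x_1-x_2)$. At a general point of the divisor $x_1\in\Sigma$, the polar part $dz^2/(z(z-x_1))$ gives $d\log x_1$. So $\mathcal E$ is the sheaf of logarithmic 1-forms at the general point of each of these divisors.

At such points $\mathcal X^n\to\mathcal C^n$ has the form $z\mapsto z^e$ in the transverse direction, and logarithmic forms pull back isomorphically. By Hartogs' theorem, $\Omega^p(\log D)$ is the pull-back of $\wedge^p\mathcal E$. The $\epsilon_n$-part of its direct image on $\mathcal C^n$ is therefore $\mathcal T^{\boxtimes n}\otimes\wedge^p\mathcal E$.

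It suffices to show that $H^{t-p}$ of this sheaf vanishes for $q\le p\le t$. Since $B$ is affine, we may check this on a fibre $C^n$. There, by (4), the bundle $\wedge^p\mathcal E$ has a filtration whose quotients are sums of copies of $\wedge^r\mathcal P$ with $r\le p$. Also $\wedge^r\mathcal P$ is a direct summand of $\mathcal P^{\otimes r}$. So we must prove
$$H^{t-p}(C^n,\mathcal T^{\boxtimes n}\otimes\mathcal P^{\otimes r})=0\qquad(q\le p\le t,\ 0\le r\le p).\tag{5}$$

On $C^n\times C^r$, with coordinates $(x_i)$ and $(e_j)$, consider
$$\big(\mathcal T^{\boxtimes n}\boxtimes K_C^2(\Sigma)^{\boxtimes r}\big)\otimes\mathcal O\Big(\sum_{i,j}\{x_i=e_j\}\Big).$$
By the Künneth formula, its derived direct image on $C^n$ is $\mathcal T^{\boxtimes n}\otimes\mathcal P^{\otimes r}$. Its derived direct image on $C^r$ is
$$K_C^2(\Sigma)^{\boxtimes r}\otimes\mathcal F^{\otimes n},$$
where $\mathcal F=[\mathcal F^0\to\mathcal F^1]$ is a complex of vector bundles computing $R\Gamma(C,\mathcal T(e_1+\dots+e_r))$.

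Off $Z_r$, the complex $\mathcal F$ is quasi-isomorphic to a vector bundle in degree 1. So $\mathcal F^{\otimes n}$ is a complex of vector bundles in degrees $0,\dots,n$ that is exact in degrees less than $n$ outside $Z_r$. By the acyclicity lemma of Peskine and Szpiro [PS], such a complex on a smooth variety is exact everywhere in degrees less than $\min(n,\operatorname{codim}Z_r)$. Its hypercohomology, with any locally free twist, vanishes in the same degrees. Finally,
$$t-p\le t-q<n,\qquad t-p\le t-r<\operatorname{codim}Z_r .$$
This proves (5). ∎

## 3 Proofs of the main theorems

### 3.1 Proof of Theorem 1

A *stratum* is a closed embedding $\iota:\mathcal X^N\to\mathcal X^n$, $(y_j)\mapsto(x_i)$, in which each $x_i$ is either a marked section or of the form $hy_j$ with $h\in G$. We call the variable $y_j$ *simple* if it occurs in exactly one $x_i$, and *multiple* otherwise. If there are $m$ multiple and $s$ simple variables, then
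$$N=m+s,\qquad 2m+s\le n.\tag{6}$$

**Proposition 2.** *Assume that the family satisfies $(N_{2q})$, and put $k=n-q$. Every class in $\epsilon_n\mathrm{Hg}^q(\mathcal X^n)$ is a sum of classes $\epsilon_n\iota_*u$, where $\iota$ is a stratum with at least $k$ multiple variables and $u\in\mathrm{Hg}^{N-k}(\mathcal X^N)$.*

*Proof.* We start with the identity stratum. It suffices to rewrite a term $\epsilon_n\iota_*u$ with $m<k$ in terms of strata with smaller $N$.

Put $q'=N-k\le q$. Since $m<k$, we have $q'<s$. The projector $\epsilon$ is central, so applying it to $u$ in each simple variable does not change $\epsilon_n\iota_*u$. We may therefore assume that $u$ is fixed by these projectors.

Regard the multiple variables as additional marked points. This gives a family over $\mathcal X^m_\circ$, which still satisfies $(N_{2q'})$. Its $s$-th power is an open subset of $\mathcal X^N$, and the complement of its divisor $D$ is $\mathcal X^N_\circ$. We have $2q'<q'+s$. So (H1), (3) and Proposition 1 show that $u$ vanishes on $\mathcal X^N_\circ$.

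By (H2), $u$ is a sum of Gysin images of Hodge classes on the divisors $y_j=hy_i$ and $y_i=\sigma$. Composing the inclusion of such a divisor with $\iota$ gives a stratum with $N-1$ variables. ∎

**Lemma 3.** *Assume $(N_2)$. Every monodromy invariant Hodge class in $H^1(X,\mathbb Q)\otimes H$ is a linear combination of the classes $\epsilon_2[\Gamma_h]$.*

*Proof.* Write $H^1(X,\mathbb Q)=H\oplus H^1(C,\mathbb Q)$.

By (2), an invariant Hodge class in $H\otimes H$ lies in $\epsilon_2\mathrm{Hg}^1(\mathcal X^2)$. Apply Proposition 2 with $n=2$ and $q=k=1$. By (6), the remaining strata have $m=1$ and $s=0$. These are the graphs $\Gamma_h$.

An invariant Hodge class in $H^1(C,\mathbb Q)\otimes H$ gives a morphism of variations $T:H^1(C,\mathbb Q)\to H$. We may assume $g\ge1$. On $H^1(C)$, the Schiffer variation at $x$ has as its image the line spanned by the evaluation functional $\hat x\in H^1(\mathcal O_C)$. Since $T$ commutes with the Gauss–Manin connection, $T(\hat x)\in\delta_x(\mathcal T_x)$ for $x\notin\Sigma$.

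By $(N_2)$ we have $Z_1=\emptyset$. So the maps $\delta_x$ embed $\mathcal T\otimes K_C^{-1}$ as a subbundle of $U\otimes\mathcal O_C$. Hence $x\mapsto T(\hat x)$ defines a homomorphism $K_C^{-1}\to\mathcal T\otimes K_C^{-1}$. It is zero, because $H^0(\mathcal T)=0$. The vectors $\hat x$ span $H^1(\mathcal O_C)$ and $T$ is real, so $T=0$. ∎

*Proof of Theorem 1.* Let $Z\in\epsilon_n\mathrm{CH}^q(X^n)$. Extend it over a family satisfying $(N_{2q})$, and apply Proposition 2 to the class of the extension. Here $k=q-1$ and $n=2k+1$. By (6), every remaining stratum has $m=k$ and $s\le1$, and $u\in\mathrm{Hg}^s(\mathcal X^N)$.

By (H1), each $u$ is the class of an algebraic cycle. By Lemma 2, the Abel–Jacobi invariant of $Z$ is the sum of those of the cycles $\epsilon_n\iota_*u$ restricted to the fibre. We examine these terms.

Suppose $s=0$. Then $u$ is a multiple of the fundamental class. Either one variable occurs three times and the others twice, or all variables occur twice and one coordinate is a marked section. In both cases we get a cycle of the form (1), up to a permutation.

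Suppose $s=1$. Then every multiple variable occurs twice, and $u$ is a divisor on $X^k\times X$. We may apply $\epsilon$ to it in the last variable. The Picard group of a product of curves is generated by pull-backs from products of at most two factors. The projector kills the pull-backs that do not involve the last variable.

What remains is a divisor pulled back from the last factor, together with correspondences between a multiple variable and the last one. The classes of these correspondences are Künneth components of $u$, so they are monodromy invariant. By Lemma 3, modulo divisors pulled back from the last factor, the correspondences are combinations of the $\epsilon_2\Gamma_h$.

Under $\epsilon_n\iota_*$, a point on the last factor gives a cycle of the first type in (1). A graph gives a cycle of the second type. ∎

### 3.2 Proof of Theorem 2

Let $I\subset\mathbb Q[G]$ be the space of functions with sum zero. Then $(I^{\otimes3})^G$ is the space of functions $c:G^3/G\to\mathbb Q$ whose sum over each variable is zero. For such a $c$, put
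$$\Delta_c=\sum_{\mathbf h\in G^3/G}c(\mathbf h)\Delta_{\mathbf h}.$$
These cycles form the span of the $\epsilon_3\Delta_{\mathbf h}$.

Let $A\subset H^{\otimes3}$ be the Hodge substructure spanned by the subspaces $\epsilon_2[\Gamma_h]\otimes H$ and their permutations. Its intermediate Jacobian $J(A)$ is spanned by the images of the cycles of the first type in (1). These cycles are algebraically trivial, since $\epsilon z$ has degree zero.

Conversely, the image of an algebraically trivial cycle lies in a connected subtorus, namely the image of the Jacobian of a parameter curve. By Theorem 1, this subtorus is contained in countably many translates of $J(A)$. So it is contained in $J(A)$. Thus $J(A)$ is exactly the image of the algebraically trivial cycles in $\epsilon_3\mathrm{CH}^2(X^3)$.

**Proposition 3.** *For a very general cover satisfying $(N_4)$, the map*
$$(I^{\otimes3})^G\to J(H^{\otimes3})/J(A),\qquad c\mapsto AJ(\Delta_c),$$
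*is injective.*

*Proof.* There are countably many $c$. So it suffices to show that $c=0$ if a multiple of the normal function of $\Delta_c$ takes values in $J(A)$ over a whole family.

*Step 1: a relation on the total space.* Let $\mathbb A$ be the local system with fibre $A$. By (2), the class of $\Delta_c$ lies in $H^1(B,\mathbb A)$. The local system $\mathbb A$ is a quotient of a sum of copies of $\mathbb H$, hence a direct summand of it by semisimplicity. So $[\Delta_c]$ lies in the image of the morphism of mixed Hodge structures
$$\bigoplus\epsilon H^2(\mathcal X,\mathbb Q)(-1)\longrightarrow\epsilon_3H^4(\mathcal X^3,\mathbb Q)$$
given by $z\mapsto\epsilon_3(\Gamma_h\times z)$ and its permutations. By strictness and semisimplicity in lowest weight, it is the image of Hodge classes. By (H1) these are divisor classes.

We obtain a cycle $R$, a sum of permutations of cycles $\epsilon_3(\Gamma_h\times z)$ with $z$ of degree zero on the fibres, such that $\Delta_c-R$ has class zero in $H^4(\mathcal X^3,\mathbb Q)$.

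*Step 2: the relation holds on $D$.* Write $\Delta_c-R=\sum i_{\alpha*}Z_\alpha$, with $Z_\alpha$ a divisor on $D_\alpha$. The group $G^3$ permutes the $D_\alpha$, and we may assume that the collection $(Z_\alpha)$ is fixed by $\epsilon_3$. Put $\mathcal W=\sum_\alpha\Omega^\bullet(\log D_\alpha)\subset\Omega^\bullet(\log D)$. Residues give an exact sequence
$$0\to\Omega^{\ge2}\to\mathcal W^{\ge2}\to\bigoplus_\alpha\Omega^{\ge1}_{D_\alpha}[-1]\to0,$$
whose connecting map is the Gysin map, up to sign. By (H3) there is a class $\zeta\in\epsilon_3\mathbb H^3(\mathcal W^{\ge2})$ with residues $[Z_\alpha]$.

By Proposition 1 with $t=3$, the image of $\zeta$ in $H^3(\mathcal X^3_\circ,\mathbb C)$ is zero. The coboundary of this image in $H^4_D(\mathcal X^3,\mathbb C)$ is a non-zero multiple of the class of $\Delta_c-R$ with supports in $D$. So that class is zero.

Restrict to a general fibre, and write $D$ also for the divisor in $X^3$. We find that $\Delta_c-R$ is zero in $H^4_D(X^3)=H_2(D)$. Each term of $R$ is already homologous to zero in its own component $D_\alpha$. Hence
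$$[\Delta_c]=0\quad\text{in }H_2(D,\mathbb Q).\tag{7}$$

*Step 3: a cohomology class on $D$.* We construct $u\in H^2(D,\mathbb Q)$ with degree $c(\mathbf h)$ on each $\Delta_{\mathbf h}$.

Identify the component $D_\alpha=\{x_2=hx_1\}$ with $X\times X$ by $(x_1,x_3)$. The curves $\Delta_{\mathbf h}$ that it contains are the graphs $\Gamma_{h'}$, with $\mathbf h=(1,h,h')$. As $u_\alpha$ ranges over $H^1(X)\otimes H^1(X)$, the functions $h'\mapsto u_\alpha\cdot\Gamma_{h'}$ range over the span of the matrix coefficients of $H^1(X)$. By Section 2.3, this span contains every function with sum zero. So we can choose $u_\alpha\in H^1(X)\otimes H^1(X)$ with
$$u_\alpha\cdot\Gamma_{h'}=c(1,h,h')\qquad\text{for all }h'.$$
Do the same for the other two pairs of coordinates. Put $u_\alpha=0$ on the components $x_i=\sigma$.

An irreducible curve in $D_\alpha\cap D_\beta$ is either some $\Delta_{\mathbf h}$, on which both classes have degree $c(\mathbf h)$, or a curve on which both have degree zero. Indeed, the other curves are horizontal or vertical in each component $x_j=hx_i$ that contains them. Thus the $u_\alpha$ agree on pairwise intersections.

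In the Mayer–Vietoris spectral sequence of $D$, the higher differentials send this collection to subquotients of $H^1$ and $H^0$ of projective varieties. These have weights less than 2, so the differentials vanish on it. Hence the $u_\alpha$ come from a class $u\in H^2(D,\mathbb Q)$.

By (7), $0=u\cdot\Delta_c=\sum c(\mathbf h)^2$. So $c=0$. ∎

*Proof of Theorem 2.* Let $\rho_n$ be the average over $K^n\rtimes S_n$, acting on $X^n$. The Chow motive $h^1(P)$ is $(X,\rho_1\epsilon)$. For an abelian variety, $h^n(P)$ is the $n$-th symmetric power of $h^1(P)$, and $h^{2\dim P-n}(P)$ is isomorphic to a Tate twist of $h^n(P)$ [Ku1, Ku2]. So the Abel–Jacobi images of $\mathrm{CH}^q_{\rm hom}(P)$ and $\mathrm{CH}_{q-1,\rm hom}(P)$ are both identified with that of $\rho_n\epsilon_n\mathrm{CH}^q(X^n)$, where $n=2q-1$. The identifications respect the images of algebraically trivial cycles.

For $q=2$, Theorem 1 and Proposition 3 identify the reduced image of $\epsilon_3\mathrm{CH}^2(X^3)$ with $(I^{\otimes3})^G$. This identification is equivariant for $G^3\rtimes S_3$. Since $I^K=\Lambda$, applying $\rho_3$ gives $(\operatorname{Sym}^3\Lambda)^G$.

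For general $q$, apply $\rho_n$ to the generators (1). It turns exterior products of classes into cup products on $P$, up to non-zero constants. Each $\rho_2\epsilon_2[\Gamma_h]$ is a divisor class on $P$. The remaining factor, $\Gamma_h\times z$ or $\Delta_{\mathbf h}$, gives an element of the image of $\mathrm{CH}^2_{\rm hom}(P)$. This proves the last assertion. ∎

## 4 Relationship with Brill–Noether theory

A non-zero section of $\mathcal T(E)$ is a non-constant function on $X$ with trace zero and with poles bounded by $\pi^*E$. The condition $(N_t)$ says that such functions are rare.

**Proposition 4.** *A very general cover satisfies $(N_t)$ in each of the following cases:*

1. *$g\ge2t|G|$;*
2. *$G$ is abelian and $g\ge t+1$;*
3. *$X$ is the Galois closure of a simply branched cover $Y\to\mathbb P^1$ of degree $d$, and $g(Y)\ge t(d-1)$.*

*Proof.* (1) Let $f$ be a non-zero section of $\mathcal T(E)$, with $\deg E\le t$. The $i$-th elementary symmetric function of the conjugates of $f$ lies in $H^0(C,\mathcal O(iE))$. These functions are not all constant, so $C$ has gonality at most $t|G|$. A general curve has gonality at least $(g+2)/2$, which is larger. Thus $Z_p=\emptyset$ for $p\le t$.

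(2) The bundle $\mathcal T$ is a sum of line bundles $\mathcal T_\chi$ of degree at most zero. Let $0\ne f\in H^0(\mathcal T_\chi(E))$, with $\deg E=p$. Let $E_0\le E$ be the smallest effective divisor with $f\in H^0(\mathcal T_\chi(E_0))$, and let $p_0$ be its degree. Then $f^{|G|}$ is a non-constant function on $C$. Outside $\Sigma$ it has a pole at each point of $E_0$, and it has at most $2p_0$ distinct zeros and poles.

A non-constant function with $N$ distinct zeros and poles has at most $2g-2+N$ other branch values. Up to scaling, such functions therefore depend on at most $2g-3+N$ parameters. So the condition that a given non-zero divisor supported on marked points be principal has codimension at least $g$ in the moduli space of pointed curves.

Since $(C,\Sigma)$ is very general, $E_0$ depends on at most $2p_0-g$ parameters. Hence
$$\dim Z_p\le\max_{p_0\le p}\big((2p_0-g)+(p-p_0)\big)=2p-g,$$
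and $\operatorname{codim}Z_p\ge g-p>t-p$.

(3) There are at least $(t+1)(2d-2)$ branch points. The space of simply branched covers is irreducible. So we may divide the local monodromies into $t+1$ consecutive blocks, each with product 1 and each generating $S_d$: every block contains the pairs $(i,i+1),(i,i+1)$ for $1\le i<d$, and any remaining pairs are added to one block.

Degenerate the base to a chain of $t+1$ projective lines, one for each block, as in the theory of admissible covers [HM]. The limiting $G$-cover is étale over the nodes and connected over each line. Thus $\mathcal T$ extends to a vector bundle, and its restriction to each line has no sections.

Twist by a line bundle of degree 1 on each of the first $t$ lines and degree 0 on the last. A section of the twist vanishes on the last line. On the preceding line it then vanishes at the node, so it is a section of $\mathcal T$ there and is zero. Continuing along the chain, we see that the section is zero. By semicontinuity, $H^0(\mathcal T(t))=0$ for the general cover. So $Z_p=\emptyset$ for $p\le t$. ∎

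Taking $t=4$ gives the middle column of the table in the introduction.

For $Y=X$ and $G$ abelian, $\Lambda_{\mathbb C}$ is the sum of the non-trivial characters. So $(\operatorname{Sym}^3\Lambda_{\mathbb C})^G$ has a basis indexed by the unordered triples of such characters with product 1. For $G=\mathbb Z/\ell$ with $\ell\ge5$ prime, their number is
$$\frac{(\ell-1)(\ell-2)+3(\ell-1)}6=\frac{\ell^2-1}6 .$$

For a simply branched cover of $\mathbb P^1$ of degree $d\ge3$, the variety $P$ is the Jacobian of $Y$, and $\Lambda$ is the standard representation of $S_d$. Its cubic invariants are the multiples of the third power sum. This invariant corresponds to the component of the small diagonal of $Y^3$ in $H^1(Y)^{\otimes3}$. The Abel–Jacobi invariant of that component is a non-zero multiple of the invariant of the Ceresa cycle [CvG]. This gives the last row of the table.

## 5 Further extensions

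**Higher codimension.** Our results cover codimension $q$ only when $(N_{2q})$ holds. By Proposition 4, this includes $2q\le g-1$ for abelian covers and $2q\le g(Y)/(d-1)$ for $d$-gonal curves. We do not determine the image outside the range of $(N_{2q})$. Some restriction is needed, as the examples in base genus 4 of [No1] and [KK] show. We do not claim that the bounds in cases (1) and (3) of Proposition 4 are optimal.

**The kernel and the torsion.** The theorems describe the Abel–Jacobi image with rational coefficients. They say nothing about torsion classes or about the kernel of the reduced Abel–Jacobi map. This kernel can be non-zero. For étale double covers in genus 6, Theorem 2 gives image zero on 1-cycles, while Fakhruddin [Fa] shows that the Griffiths group of 1-cycles has infinite rank.
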